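\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Real algebraic structures on pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P25. Secondary 14P05, 14P10}
\keywords{Real algebraic set, central locus, pseudomanifold, Euler characteristic, Nash--Tognoli theorem}

\begin{abstract}
We characterize topologically, in all dimensions, the closure of the set of nonsingular points of a compact real algebraic set which is nonsingular in codimension one. The spaces which occur are exactly the pseudomanifolds, and every normal pseudomanifold comes from a normal projective variety. The proof makes a contraction of a smooth manifold algebraic when the Euler characteristics of its exceptional fibres are divisible by a high power of $2$.
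\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Nash \cite{N} and Tognoli \cite{To}, every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. By the work of Akbulut, King and Taylor \cite{AK2,AT}, every closed PL manifold is homeomorphic to a real algebraic set. Singular spaces meet obstructions. The first was found by Sullivan \cite{Su}. It was refined by Coste and Kurdyka \cite{CK}, and then by McCrory and Parusi\'nski \cite{MP1}, who obtained for iterated links of algebraic subsets the congruence
\[
\chi(lk_x(X_1,\dots,X_k;X))\equiv 0\pmod{2^k}.
\]
Akbulut and King characterized topologically the algebraic sets with isolated singularities \cite{AK1} and those of dimension at most $3$ \cite{AK3}. In dimension $4$ there are already at least $2^{43}-43$ independent local obstructions \cite{MP2}. (See \cite{A,GT} for accounts of the problem.)

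We show that, for sets which are nonsingular in codimension one, none of this restricts the part of top dimension. Let $Z$ be a compact real algebraic set of dimension $n$. Its \emph{central locus} $\Cent Z$ is the closure of its set of nonsingular points, or equivalently the set of points where $Z$ has local dimension $n$. A \emph{pseudomanifold} of dimension $n$ is a compact polyhedron which is a union of $n$-simplices, each $(n-1)$-simplex being a face of exactly two of them. We prove that, for a compact polyhedron $X$ of any dimension $n$,
\[
X\text{ is a pseudomanifold}\iff X\cong\Cent Z\text{ for some $Z$ with }\dim\Sing Z\le n-2 .
\]
If $X$ is a normal pseudomanifold, then $Z$ can be taken to be the real locus of a normal projective variety (Theorem \ref{main}). Thus every pseudomanifold, whatever its links, becomes a real algebraic set when a set of codimension at least two is attached to it. This codimension is best possible, and the statement is false for general cycles mod $2$ (Remark \ref{sharp}). We do not decide when the attached set can be omitted.

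The proof rests on a kind of converse to the congruences above. Let $f\colon M\to X$ be a map from a closed smooth $n$-manifold which is a homeomorphism over the complement of a set $Y$ of codimension two. We show that $X$ is a central locus provided that
\[
\chi(f^{-1}(y))\equiv 0\pmod{2^n}\qquad\text{for all }y\in Y
\]
(Theorem \ref{contraction}). The set $f^{-1}(Y)$ is not algebraic, but it can be collapsed cell by cell at the cost of creating extra open cells, which we call lenses. The congruence says that the number of lenses over a generic point is the number of real points of a finite algebraic cover. This allows us to absorb the lenses into the rest of the space along families of algebraic curves. Finally, the calculus of Euler characteristics provides such a map $f$ for every pseudomanifold.

\section{Cutting constructible manifolds}

\subsection{Constructible sets and maps}

Sets, maps and homeomorphisms are semialgebraic unless they are called smooth or the context is purely topological. We refer to \cite{BCR} for cell decompositions, triangulations and Hardt's triviality theorem. Recall that semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{SY}. A \emph{cell} is a Nash submanifold which is Nash diffeomorphic to a Euclidean space. \emph{Generic} means outside an algebraic subset of smaller dimension.

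A \emph{gauge} on a locally compact set $\Omega$ is a continuous function $\lambda\colon\Omega\to(0,\frac12]$ such that $1/\lambda$ is proper. By the {\L}ojasiewicz inequality, every positive continuous function on $\Omega$ is greater than some power of $\lambda$. If $\Omega=\{\Delta\ne0\}\subset\R^N$, with $\Delta$ a polynomial, then $c\Delta^2/(1+|p|^2)^e$ is a regular gauge for $e$ large and $c>0$ small.

A subset of $\R^N$ is \emph{constructible} if it is a Boolean combination of real algebraic sets. A map is \emph{constructible} if its graph is (cf.\ \cite{CMS}). For example, $x^{1/3}$ is constructible. By \cite{FHMM}, a constructible set which is closed in $\R^N$ is the zero set of a $C^1$ regulous function, and such a function is constructible.

\begin{lemma}\label{image}
The image of an injective constructible map is constructible. Hence compositions and inverses of constructible maps are constructible.
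\end{lemma}

\begin{proof}
This is well known. Passing to the graph and decomposing it, we may assume that the map is regular, with irreducible and Zariski locally closed domain. On the Zariski closure of the image, the number of preimages is generically constant mod $2$. So it is generically $1$, and we conclude by induction on dimension.
\end{proof}

\begin{lemma}\label{copies}
Let finitely many Nash functions be given on a cell $T$. There are an algebraic set $\Gamma$ and a regular map $\Gamma\to T$, which is a trivial covering of some degree $r$, such that these functions become regular on $\Gamma$. We may take $r$ to be any sufficiently large power of $4$. There is a regular function $\theta\colon\Gamma\to(\frac12,1)$ which separates the points of each fibre.
\end{lemma}

\begin{proof}
By the Artin--Mazur theorem \cite[\S8.4]{BCR}, $T$ is Nash diffeomorphic to a connected component of an algebraic set on which the given functions and the coordinates of $T$ are regular. By Mostowski's theorem \cite[\S2.7]{BCR}, this component is separated from the others by the sign of a function built from polynomials and square roots of positive functions. Adjoin these roots as new coordinates. Then $T$ is identified with a subset $\{g_1>0,\dots,g_j>0\}$ of an algebraic set. We may increase $j$ by taking some $g_i=1$. Define $\Gamma$ by $s_i^2g_i=1$, $i=1,\dots,j$.

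Let $\eta_i=s_i/4(1+s_i^2)$. In the sum $\sum_i(\eta_1\cdots\eta_{i-1})^2\eta_i$, each term is more than three times the next in absolute value. So this sum separates the $2^j$ sheets, and we obtain $\theta$ by adding $\frac34$.
\end{proof}

For piecewise rational functions the next lemma is due to Koll\'ar and Nowak \cite{KN}. We need it also for field extensions of odd degree.

\begin{lemma}\label{tietze}
A continuous constructible function $f$ on a closed constructible set $A\subset\R^N$ extends to a continuous constructible function on $\R^N$.
\end{lemma}

\begin{proof}
(a) Let $G$ be a compact nonsingular algebraic set, and let $u\colon G\to\R^r$ be a regular map which is a smooth embedding. We claim that every regular function on $G$ has the form $F\circ u$, with $F$ continuous and constructible on $\R^r$.

Embed $G$ as an algebraic subset of the unit sphere of some $\R^M$. It suffices to treat the inclusion $z\colon G\to\R^M$. Regard $\R^r\subset S^r$ and $\R^M\subset S^M$, and choose a smooth map $\varphi\colon S^r\to\R^M$ with $\varphi\circ u=z$. The map
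\[
(x,z)\mapsto (z-\varphi(x))/(1+|z|^2)
\]
is smooth on $S^r\times S^M$. On each sphere $\{x\}\times S^M$ it has just two zeros, $\varphi(x)$ and $\infty$, both nondegenerate. It vanishes on the nonsingular algebraic set $(u,z)(G)\sqcup(S^r\times\infty)$. By the relative Weierstrass theorem \cite[2.8.1]{AK3}, it can be $C^1$ approximated by a regular map vanishing on this set. Let $F(x)$ be the unique finite zero of the approximation on $\{x\}\times S^M$.

(b) Let $A_0\subset\R^N$ be an irreducible algebraic set, the zero set of a polynomial $g\ge0$. Call a function, defined generically on $A_0$, \emph{good} if it agrees generically with a continuous constructible function on the complement in $\R^N$ of a proper algebraic subset of $A_0$. Good functions are closed under sums, products, odd roots, and substitution in continuous constructible functions. They are also closed under quotients, since $a/b$ may be replaced by $ab/(b^2+g)$. We claim that every constructible function $f$ is good.

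The graph of $f$ has one irreducible component of top dimension, and its function field has odd degree over $\R(A_0)$. Let $e$ be the product of the odd integers up to this degree. Choose a nonsingular projective model $S$ of $A_0$ such that the normalization $S'\to S$ in this field is branched along a simple normal crossing divisor $\sum D_i$. On $S(\R)$, write $D_i$ as the divisor of a regular section $s_i$ of a line subbundle of a trivial Euclidean bundle. Let
\[
S_1=\{(x,(v_i))\ :\ x\in S(\R),\ |v_i|^{e-1}v_i=s_i(x)\},
\]
where $v_i$ lies in the $i$-th line bundle. Then $S_1$ is nonsingular and homeomorphic to $S(\R)$. Its coordinates are good, as they are obtained from rational functions by odd roots.

Let $G$ be the set of real points at which the normalization of $S'\times_SS_1$ is \'etale over $S_1$. Over each real point of $S$ there is a real point of $S'$ of odd local degree. Off the divisor, the germ of $S'$ at this point is an abelian cover of degree dividing $e$. Over $S_1$ it therefore splits into an odd number of sheets, one of which is real. So $G\to S_1$ is a surjective local diffeomorphism. It is generically injective, hence a diffeomorphism. By (a) the regular functions on $G$ are good, and $f$ is a quotient of two of them.

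(c) We now use induction on $\dim A$. Apply (b) to the components of top dimension of the Zariski closure $\bar A$, and combine the results by a rational partition of unity. We get an algebraic set $\Sigma\subset\bar A$ of smaller dimension, with $\bar A\setminus\Sigma\subset A$, and a continuous constructible function $F$ on $\R^N\setminus\Sigma$ equal to $f$ on $A\setminus\Sigma$. Subtracting an extension of $f|_{A\cap\Sigma}$, we may assume that $f=0$ on $A\cap\Sigma$.

Choose a continuous function $\eta\ge0$ on $\R^N$ with zero set $\Sigma$ such that $\eta>|f|$ on $A\setminus\Sigma$. Let $g\ge0$ be a polynomial with zero set $\bar A$, and let $\lambda$ be a regular gauge on $\R^N\setminus\Sigma$. On the closed subset $\{|F|\ge\eta\}$ of $\R^N\setminus\Sigma$ we have $g>0$. Hence for large $s$ the function $F\lambda^s/(\lambda^s+g)$ is bounded by $\eta$ in absolute value. Its extension by zero is the required function.
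\end{proof}

\subsection{Pairs and lenses}

Fix $n\ge2$ and $m$. A \emph{pair} $(U,\pi)$ is a locally compact set $U$ with a bounded continuous map $\pi\colon U\to\R^m$. Two maps on $U$ are \emph{asymptotic} if their difference tends to $0$ at the point at infinity of the one-point compactification $U^+$. Two pairs $(U,\pi)$ and $(U',\pi')$ are \emph{equivalent} if there is a homeomorphism $h\colon U\to U'$ such that $\pi'h$ is asymptotic to $\pi$.

The \emph{completion} of $(U,\pi)$ is the closure of the graph of $\pi$ in $U^+\times\R^m$. It is the disjoint union of $U$ and a compact subset of $\R^m$, the \emph{limit set}. An equivalence is the same thing as a homeomorphism of completions which is the identity on the limit set.

A pair is \emph{constructible} if $U$ is a closed constructible $C^1$ submanifold of dimension $n$ of some $\R^N$ and $\pi$ is constructible. It is \emph{realizable} if it is equivalent to a constructible pair.

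Let $\sigma\subset\R^m$ be a bounded cell of dimension $k\le n$. The \emph{lens} over $\sigma$ is $\sigma\times\R^{n-k}$, with its projection to $\sigma$. Its \emph{weight} is the function $(-1)^{n-k}\mathbf 1_\sigma$. If $L$ is a finite disjoint union of lenses, $\wt(L)$ denotes the sum of their weights. Thus $\wt(L)(y)$ is the Euler characteristic with compact supports $\chi_c$ of the fibre of $L$ over $y$.

\subsection{Removing a closed subset}

\begin{lemma}\label{onecell}
Let $(U,\pi)$ be a constructible pair, and let $\rho$ be a continuous map asymptotic to $\pi$. Let $c$ be a closed $C^1$ submanifold of $U$ of codimension $e\ge1$. Suppose there is a $C^1$ diffeomorphism $\gamma\colon\sigma\times\R^j\to c$, with $\sigma\subset\R^m$ a cell, such that $\rho\gamma$ is the projection. Then, for some positive multiple $r$ of $2^n$, the disjoint union of
\[
(U\setminus c,\rho),\qquad c\times\R^e,\qquad\text{and $r-1$ copies of }\ c\times\R\times S^{e-1}
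\]
is equivalent, by a $C^1$ diffeomorphism, to a constructible pair. Here the last $r$ pieces are mapped to $\sigma$ by projection.
\end{lemma}

\begin{proof}
Let $T=\sigma\times\R^j$ and $l=\dim T$. We use Nash approximation in the strong semialgebraic $C^1$ topology \cite{Sh}. Choose a Nash family of linear maps $\xi(y)\colon\R^{N-l}\to\R^N$, $y\in T$, close to isometries onto the normal spaces of $c$ which take $\R^e\times0$ into the tangent spaces of $U$. Multiply $\xi$ by a small positive Nash function. Then choose a close Nash approximation $\gamma'$ of $\gamma$, and set
\[
E(y,v)=\gamma'(y)+\xi(y)v,\qquad |v|\le1 .
\]
This is a closed embedding, and for each $y$ the set $\{v:E(y,v)\in U\}$ is a graph over a domain in $\R^e$ with small $C^1$ norm. Hence $E^{-1}(U)$ can be identified with $T\times B^e$ by a $C^1$ diffeomorphism which preserves $y$, and preserves $|v|$ where $|v|\ge\frac14$. After moving $c$ and $\rho$ by a small diffeomorphism of $U$, we may assume that $\gamma$ is the zero section. If the tube is thin enough, then $\rho$ is asymptotic on it to the projection to $\sigma$.

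Apply Lemma \ref{copies} to $T$, $\gamma'$ and $\xi$, and let
\[
A=\{E(y,\theta(g)v)\ :\ g\in\Gamma\text{ lies over }y\in T,\ |v|=1\}.
\]
This is a union of $r$ concentric sphere bundles, and it is closed in $\R^N$. By Lemma \ref{image}, $A$ and its projection to $\sigma$ are constructible. By Lemma \ref{tietze}, this projection extends to a continuous constructible map $F\colon\R^N\to\R^m$. Let $h$ be a $C^1$ constructible function with zero set $A$, and put
\[
\pi'=\pi+\frac{F-\pi}{1+h^2(2+|p|^2)^s},\qquad p\in U .
\]
Then $\pi'=F$ on $U\cap A$. Choose a continuous $\eta>0$ on $U$, tending to $0$ at infinity, with $|F-\pi|<\eta$ on $U\cap A$. Since $h\ne0$ on the closed set $\{|F-\pi|\ge\eta\}$, we have $|\pi'-\pi|\le\eta$ for large $s$.

Embedded as the graph of $1/h$, the pair $(U\setminus A,\pi')$ is constructible. It consists of an inner tube $c\times\R^e$, of $r-1$ shells $c\times\R\times S^{e-1}$, and of an outer part. A radial diffeomorphism supported in the tube carries the outer part onto $U\setminus c$. On each piece $\pi'$ is asymptotic to the stated map.
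\end{proof}

\begin{proposition}\label{cut}
Let $(U,\rho)$ be a realizable pair and let $J$ be a closed subset of $U$. There is a finite disjoint union $L$ of lenses, over cells contained in $\rho(J)$, such that $(U\setminus J,\rho)\sqcup L$ is realizable and
\[
\wt(L)(y)\equiv\chi_c(J\cap\rho^{-1}(y))\pmod{2^n}\qquad\text{for all }y .
\]
\end{proposition}

\begin{proof}
We may assume that $\rho$ is asymptotic to $\pi$, where $(U,\pi)$ is constructible. There is a filtration $J=J_n\supset\dots\supset J_{-1}=\emptyset$ by closed sets with the following property. The set $J_l\setminus J_{l-1}$ is a disjoint union of relatively open $l$-cells, and on each of them $\rho$ is Nash equivalent to a projection $\sigma\times\R^j\to\sigma$. Indeed, given $J_l$, take a cylindrical decomposition of the graph of $\rho$ over the generic part of $J_l$, where $J_l$ and $\rho$ are Nash, and keep the cells of dimension $l$.

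Remove the cells of dimension less than $n$ in order of increasing dimension, using Lemma \ref{onecell}. Each is closed when its turn comes. The $n$-cells are then open and closed, and they are lenses. A shell $c\times\R\times S^{e-1}$ is a union of two lenses if $e=1$. If $e>1$, apply Lemma \ref{onecell} to $c\times\R\times\{\text{point}\}$. This replaces the shell by lenses and by shells with smaller $e$. So in the end only lenses remain beside $U\setminus J$.

It remains to check that each step preserves the function $\chi_c$ of the fibres mod $2^n$. The contribution of the removed cell $c$ is replaced by its multiple by
\[
(-1)^e-(r-1)\bigl(1-(-1)^e\bigr)\equiv1\pmod{2^n}.\qedhere
\]
\end{proof}

\section{Absorbing lenses}

\subsection{Curves with prescribed arcs}

Let $K=\R(a_1,\dots,a_s)$. For a variety $C$ over $K$ and generic $a\in\R^s$, we write $C_a$ for the real locus of the fibre over $a$. Lemma \ref{copies} allows us to perform an operation over a prescribed cell of parameters only if we perform it $4^j$ times. For a permutation of order $3$ this makes no difference. (The use of permutations here was suggested by Barrington's theorem on branching programs \cite{Ba}.)

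\begin{lemma}\label{curves}
Let $P^+,P^-\in K[z]$ be monic, with $P^+P^-$ separable. Suppose that for generic $a$ we are given, semialgebraically in $a$, disjoint open intervals covering the real roots of $P^+P^-$, and a matching into pairs of the roots in each interval. Then there are a nonsingular projective curve $C$ over $K$, possibly reducible, a finite morphism $u\colon C\to\PP^1$ and a rational function $\zeta$ on $C$ with the following properties.
\begin{enumerate}
\item[(i)] The scheme $\{P^+=0\}$ is embedded in $C$ as a set of simple poles of $u$, on which $\zeta=z$. For generic $a$, $u$ has no other pole on $C_a$.
\item[(ii)] For generic $a$, the subset $\{0<u\le\infty\}$ of $C_a$ is a disjoint union of arcs, one for each matched pair. A root of $P^+$ is an end point of its arc. A root of $P^-$ corresponds to an open end, where $u\to0$.
\item[(iii)] $\zeta$ maps each arc into the interval containing its pair.
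\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\PP^1$, $\zeta=z$ and $u=-P^-/\bigl(P^+(c+z^2)^e\bigr)$, where $c>0$ is general and $e$ is large. Then $u\le0$ outside the intervals, so (i)--(iii) hold for some matching within the intervals.

Given three oriented points $z_1,z_2,z_3$ in the interiors of the arcs, a \emph{cyclic move} cuts the arcs at these points and joins the incoming ends to the outgoing ends by a cyclic permutation. Take $z_1,z_2$ on one arc, oriented towards each other, and $z_3$ on a second arc. The move turns these two arcs into two arcs, with no circle. According to the orientation of $z_3$, it produces either of the two other matchings of their four ends. So the given matching is reached by a sequence of cyclic moves, each within one interval and all at distinct points. Partition the generic part of $\R^s$ into cells over each of which one such sequence can be used, with points $z_i$ which are Nash functions of $a$.

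Consider one move over one cell, with orientations $o_i=\pm1$. Lemma \ref{copies} gives an \'etale $K$-algebra $K'$ containing $z_1,z_2,z_3$ and $\theta$. Generically it has $r=4^j$ real points over the cell and none elsewhere. After a small perturbation, $\theta$ generates $K'$. For small positive $\eps_i,\delta\in K$, identify the $K'$-points
\[
z_1+o_1\eps_1\theta\ \sim\ z_2+o_2\eps_2\theta,\qquad
z_2+o_2\eps_2(\theta+\delta)\ \sim\ z_3+o_3\eps_3(\theta+\delta)
\]
of $\PP^1$. Do this for all the moves and all the cells. For general $\eps_i,\delta$, these points are disjoint closed subschemes, each isomorphic to the corresponding $\operatorname{Spec}K'$, and they avoid the zeros and poles of $u$. We obtain a nodal curve over $K$.

Suppose that we smooth each real node so that the incoming half of each branch is joined to the outgoing half of the other. Near $z_1,z_2,z_3$ the three strands then undergo the same product of two transpositions $r$ times in succession, once for each real value of $\theta$. Since $r\equiv1\pmod 3$, the effect is one cyclic move.

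We carry out the smoothing by the classical method of small perturbations. Take a birational plane model $\{f=0\}\subset\PP^2_K$ in which our nodes remain ordinary nodes. Choose rational functions $A,A'$ which are local coordinates at each of these nodes, with axes the oriented tangents of the two branches. The quadratic part of $f$ at a node is $c'AA'$, and the required smoothing is $AA'<0$.

The function $A^2/(A^2+A'^2)$ has the values $1$ and $0$ at the two points over a node. So each of $u,\zeta$ is the restriction of a rational function on $\PP^2$ of the form
\begin{equation}\label{neck}
\psi_0+\psi_1\frac{A^2}{A^2+A'^2},
\end{equation}
with $\psi_0,\psi_1$ regular at our nodes. Call a point of the plane curve \emph{special} if it is not one of our nodes and is a singular point, or a zero, pole or indeterminacy point of one of these two functions.

Multiply $f$ by a high power of a general positive quadratic form. Then there is a form $g$ of the same degree which vanishes to high order at the special points and has the value $c'$ at our nodes. Let $C$ be the normalization of $\{f+\eps g=0\}$, with $\eps\in K$ small and positive.

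By finite determinacy \cite{Tg}, near each special point the new curve is carried onto the old one by a small change of coordinates, tangent to the identity to high order. This gives (i). Away from the special points and the nodes, the real locus moves by a small isotopy. The nodes are smoothed as required. By \eqref{neck}, the values of $u$ and $\zeta$ near a smoothed node stay close to the segment between their values on the two branches. So for each generic $a$, (ii) and (iii) hold for all small $\eps>0$. These conditions are semialgebraic in $(a,\eps)$, so one $\eps\in K$ serves for generic $a$. Finally, discard any components on which $u$ is not a finite morphism or $\zeta$ is undefined. They have no real points.
\end{proof}

\subsection{Joining sheets}

The next proposition is the main step. The case $k=0$ is analogous to the absorption of balls in \cite{AK1}.

\begin{proposition}\label{absorb}
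Let $U_0$ be a pair with limit set $Y$, and let $0\le k\le n-2$. Let $L$ be a finite disjoint union of lenses over cells of dimension at most $k$ contained in $Y$. Suppose that $U_0\sqcup L$ is realizable and that $\wt(L)\equiv0\pmod{2^n}$. Then the same is true for some union $L'$ of lenses over cells of dimension less than $k$ contained in $Y$. (If $k=0$, then $L'$ is empty.)
\end{proposition}

\begin{proof}
Identify $U_0\sqcup L$ with a constructible pair $(U,\pi)$, where $U\subset\R^N$ has coordinates $p$. Let $B$ be the union of the $k$-cells over which there are lenses, and let $\nu(y)$ be the number of these lenses over $y$. For generic $y\in B$, $\nu(y)$ is divisible by $2^n$. We shall join each of these lenses to $U_0$ over the generic points of $B$, and then cut over the remaining points.

\smallskip
\emph{Step 1: ports.} Choose a linear map $x\colon\R^m\to\R^k$ with finite fibres on $B$, and write $x$ also for $x\circ\pi$. Let
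\[
t=1/(1+|p|^2),\qquad K=\R(x,t),\qquad d=n-k-1\ge1 .
\]
The words \emph{for small $t$} will mean for generic $x$ and $0<t\le t_1(x)$, where $t_1$ is a positive function which we decrease when necessary.

Let $V$ be the generic fibre over $(x,t)$ of the Zariski closure of the graph of $\pi$. It is an affine $K$-variety of pure dimension $d$. It has a dense nonsingular open subset $V^\circ$ whose real locus, over generic $(x,t)$, is embedded by $p$ as a dense open subset of the fibre of $U$.

Let $W$ be $U_0$ or one of the lenses, and let $y$ be a generic point of $B$ in the limit set of $W$. By Hardt's theorem, $(y,0)$ lies in the closure of the part of $(\pi,t)(W)$ over $x(y)$. So for small $t$ we can choose, semialgebraically, a point of $W\cap V^\circ$ over $(x(y),t)$ such that $\pi\to y$ as $t\to0$. All these choices lie in a finite set of closed points of $V^\circ$.

Let $w=(w_1,\dots,w_d)$ be general polynomials of high degree vanishing on this finite set. Then $w\colon V\to\mathbf A^d_K$ is finite, and by Bertini's theorem $F=w^{-1}(0)$ is reduced and contained in $V^\circ$. Let $r$ be a multiple of $2^n$ greater than the number of lenses. Replace $w_1$ by $\prod_{j=1}^r(w_1-j\delta)$, with $\delta\in K$ small. This replaces each point of $F$ by $r$ nearby points. Clearing denominators in $w$, we obtain a continuous constructible map
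\[
b=(x,t,w)\colon U\to\R^n .
\]

The real points of $F$ for small $t$ will be called \emph{ports}. At each port, $\pi$ has a limit $y=y(x)$ as $t\to0$. The number $q(y)$ of ports with limit $y$ is divisible by $r$. If $y\in B$ is generic, then $U_0$ and each lens over $y$ contain at least $r$ ports with limit $y$. For $t<0$, $F$ has no real points.

\smallskip
\emph{Step 2: the curve.} Let $B^+$ be the Zariski closure of the set of limits of ports. Its generic fibre over $x$ is finite. Choose a linear form $\ell$ on $\R^m$ which separates the geometric points of this fibre, and a vector $G$ of polynomials over $\R(x)$ with $G(\ell(y))=y$ on it.

Choose a function $z=\ell(\pi)+t^ez_0$ on $V$ which separates the geometric points of $F$, with $e$ so large that $z\to\ell(y)$ at each port. Let $P(b,z)\in K[w][z]$ be its characteristic polynomial over $K(w)$, and let $P^+=P|_{w=0}$.

On each component of $B^+\times\R$, the function $(q(y)-2\nu(y))\mathbf 1_{\{t>0\}}$ is generically nonnegative and divisible by $2^{k+1}$. Generically, each of its level sets is a disjoint union of basic open sets. By the Br\"ocker--Scheiderer theorem \cite[\S6.5]{BCR}, each such set is given by $k+1$ inequalities $g_i>0$. Adjoining the square roots of the $g_i$ gives a cover with $2^{k+1}$ real points over this set and, generically, none elsewhere. So our function counts generically the real points of a finite cover of $B^+\times\R$.

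Let $P^-$ be the characteristic polynomial over $K$ of a general primitive element $\ell(y)+t^ez_1$ of this cover, with $e$ large. For small $t$, the real roots of $P^+$ and $P^-$ lie in disjoint intervals which shrink to the points $\ell(y)$ as $t\to0$. The interval around $\ell(y)$ contains $q(y)$ roots of $P^+$ and $q(y)-2\nu(y)$ roots of $P^-$. For $t<0$ there are no real roots.

For generic $y\in B$, match one port in each lens over $y$ with a port in $U_0$, all with limit $y$. Call these $2\nu(y)$ ports \emph{active}. Match every other port with a root of $P^-$ in the same interval. Where $t$ is not small, use the interval $\R$ and any matching; this is possible since $P^+$ and $P^-$ have even degree.

Lemma \ref{curves} now gives $C$, $u$ and $\zeta$. Put $\pi_2=G\circ\zeta$. Then $\pi_2-y\to0$ as $t\to0$, uniformly along each arc belonging to $y$.

Choose a generator of $K(C)$ over $K(u)$, also denoted by $z$, which is regular at the poles of $u$, agrees with the previous $z$ on $F$, and generates the residue field at every other pole. Its characteristic polynomial $\Phi(u,z)$ satisfies $\Phi(\infty,z)=P^+Q$, where $Q$ has generically no real root. Replace $P$ by $PQ$. Then
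\begin{equation}\label{agree}
P|_{w=0}=\Phi|_{u=\infty}.
\end{equation}

\smallskip
\emph{Step 3: the new manifold.} Choose a monic $H\in K[u]$, with $H(0)=0$, having the following property. Over real values of $u$ other than its roots, including $u=\infty$, the real roots of $\Phi$ are simple and correspond bijectively to the real points of $C$. Moreover, over these values, $\pi_2$ and the coordinates of an embedding of the real locus of $C$ in Euclidean space are restrictions of regular functions of $(x,t,u,z)$.

Choose a polynomial $\Delta(b)$, divisible by $t$ and with $\Delta(x,t,0)\not\equiv0$, such that over $\Omega=\{\Delta\neq0\}$ the real roots of $P$ are simple and correspond bijectively to the points of $U$, and $p$ and $\pi$ are given by regular functions on $\Omega\times\R$. We may assume that $\Delta(x,t,0)\ne0$ on $\Omega$, and that all the generic statements about $(x,t)$ made so far hold where $\Delta(x,t,0)\ne0$.

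Let $\lambda$ be a regular gauge on $\Omega$ with $\lambda\le4^{-1-\deg H}$, and let $\eps=\lambda(x,t,0)^e$. Replace $u$ by $\eps u$, and change $H$ and $\Phi$ accordingly, keeping them monic. If $e$ is large, then by \eqref{agree} and the {\L}ojasiewicz inequality the following hold whenever $\Delta(x,t,0)\ne0$ and $|w|\le2\eps$.
\begin{enumerate}
\item[(a)] $b\in\Omega$, and all the complex roots of $H$ have modulus less than $\frac12\lambda(b)^2$.
\item[(b)] For $u\ge\lambda(b)^2$, the real roots of any convex combination of $P(b,z)$ and $\Phi(u,z)$ are simple and correspond, by proximity, to those of $P^+$. The values of $\pi$, and those of $\pi_2$, at corresponding roots differ by at most $|t|$.
\end{enumerate}

Choose an integer $h>0$ such that, for each positive root $u_j(x,t)$ of $H$, the function $t\mapsto u_j/t^{2h}$ has negative derivative for small $t$ and tends to $+\infty$ as $t\to0$. Take finitely many disjoint open cells in $\R^k$, with dense union, and decrease $t_1$, so that over each cell:
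\begin{itemize}
\item $t_1$ is continuous and tends to $0$ at the frontier;
\item $\Delta(x,t,0)\ne0$ for $0<|t|\le t_1$;
\item the ports, their limits, the matching, the $u_j$ and the combinatorial type of $u$ on the arcs form trivial families for $0<t\le t_1$;
\item $\pi-y$ at the ports and $\pi_2-y$ on the arcs tend to $0$ with $t$, uniformly in $x$.
\end{itemize}

Triangulate the closure of $B$ so that $x$ maps each open $k$-simplex $\sigma$ injectively into one of these cells, and so that $\sigma$ is contained in or disjoint from the base of each lens. Choose a small positive continuous function $t_\sigma\le t_1$ on $\sigma$, tending to $0$ at the frontier. Each active port with limit in $\sigma$ determines, in its sheet of $U$, a \emph{box}
\[
\{y\in\sigma,\ 0<t\le t_\sigma(y),\ |w|\le2\eps\}\ \cong\ \sigma\times(0,1]\times B^d .
\]
If the port lies in a lens and $t_\sigma$ is small, the box is a closed subset of the part of this lens over $\sigma$.

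Finally choose a regular function $t_0\ge0$ on $\R^k$, not identically zero, which vanishes outside the cells and on the images of the simplices of dimension less than $k$. Where $t_1$ and the $t_\sigma$ are defined, we require $t_0$ to be smaller than them. Put
\[
u(b)=(t/t_0(x))^{2h}+|w|^2/\eps^2 .
\]
Then $1/u(b)$ is regular on $\Omega$. The set $\{b\in\Omega:\ t>0,\ u(b)\le1\}$ is closed in $\{t>0\}$. Over it, $U$ consists of one \emph{cap} for each port. For fixed $x$, a cap is a half-space $(0,1]\times\R^d$. Let
\[
U_2=\{(b,c)\ :\ b\in\Omega,\ u(b)\le1,\ c\in C_{(x,t)},\ u(c)=u(b)\}.
\]
This set is empty over $t<0$. It is a Nash manifold with boundary. Indeed, the equation is transverse in $w$ where $w\ne0$, and where $w=0$ it is transverse in $c$ or, by the choice of $h$, in $t$.

For fixed $x$, $U_2$ is the product of $\R^d$ with the part $\{0<u\le1\}$ of the arcs. To see this, trivialize the arcs over $t$ so that $u$ is, at each point, a fixed convex combination of two consecutive members of the list $0,u_1,u_2,\dots,1$. At such a point $u/t^{2h}$ decreases from $+\infty$. So the solutions $(t,w/\eps)$, $t>0$, of $|w/\eps|^2=u-(t/t_0)^{2h}$ form an open $d$-disc. These identifications are continuous in $x$.

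By (b), $U$ and $U_2$ are identified over $\{\lambda^2\le u(b)\le1\}$. Let $U^\sharp$ be the $C^1$ manifold obtained by replacing the caps of $U$ with $U_2$. An inactive cap is replaced by a half-space with the same boundary. Thus, topologically, $U^\sharp$ is obtained from $U$ by deleting the interiors of the active caps and joining their boundaries in matched pairs by families of cylinders $[0,1]\times\R^d$.

\smallskip
\emph{Step 4: a constructible model of $U^\sharp$.} Writing $u$ for $u(b)$, set
\[
\kappa=\frac{H(u)^2}{1+H(u)^2},\qquad
\beta=\frac1{1+(\kappa u/\lambda)^s},\qquad
P'=(1-\beta)P(b,z)+\beta\,\Phi(u,z).
\]
The function $\kappa$ is regular on $\Omega$, and $\kappa\lambda$ is a gauge on $\Omega_0=\{b\in\Omega:\kappa\ne0\}$. On the closed subset $O=\{u\ge1\}$ of $\Omega$, (a) gives $\kappa\ge\frac12\,4^{-\deg H}\ge2\lambda$, so $\lambda/\kappa$ is a gauge on $O$. On the closed subset $I=\{u\le\lambda^2\}$ of $\Omega_0$ we have $\kappa u/\lambda\le\kappa\lambda$.

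Hence, for large $s$, $\beta$ and $d\beta$ on $O$, and $1-\beta$ and $d\beta$ on $I$, are smaller than any prescribed positive continuous function. So $P'$ is arbitrarily $C^1$ close to $P$ on $O$ and to $\Phi$ on $I$. Between $I$ and $O$, (b) applies. Therefore the real roots $z'$ of $P'$ over $\Omega_0$ are simple and correspond bijectively to the points of $U^\sharp$ over $\Omega_0$.

Let $\psi$ consist of $b$ and the coordinates of $C$ chosen in Step 3, so that $\psi$ embeds $U_2$. Let $\mu=(\kappa\lambda)^s$. Evaluating $p,\psi,\pi,\pi_2$ at $(b,z')$, define on the part of $U^\sharp$ over $\Omega_0$
\begin{align*}
\iota&=\bigl((1-\beta)p,\ \beta\psi,\ \beta,\ \mu,\ \mu b,\ \mu z',\ 1/t\bigr),\\
\pi'&=(1-\beta)\pi+\beta\pi_2 .
\end{align*}
The rest of $U^\sharp$ consists of the subset $\{\Delta=0\}$ of $U$ and the subset $\{\kappa=0\}$ of $U_2$. On the first, let $\iota=(p,0,0,0,0,0,1/t)$ and $\pi'=\pi$. On the second, let $\iota=(0,\psi,1,0,0,0,1/t)$ and $\pi'=\pi_2$.

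Near these two subsets, points over $\Omega_0$ lie over $O$ and over $I$ respectively. So for large $s$ the differences between the generic and the special formulas tend to zero faster than the distance to the subset. For $\iota$, the same holds for the differentials in the metric of $U^\sharp$. Thus $\pi'$ is continuous and $\iota$ is $C^1$.

The map $\iota$ is an injective immersion. Over $\Omega_0$ this is ensured by $(\mu,\mu b,\mu z')$, and on the two special subsets by $p$ and by $\psi$; the coordinates $\mu$ and $\beta$ tell the three parts apart. The coordinate $1/t$ makes $\iota$ proper. By Lemma \ref{image}, applied to the three parts, $(\iota(U^\sharp),\pi')$ is a constructible pair. By (b) and the estimates on $O$ and $I$, the map $\pi'$ is asymptotic to $y$ on $U_2$ and to $\pi$ on the rest of $U^\sharp$.

\smallskip
\emph{Step 5: conclusion.} Let $L_\sigma$ be the part of a lens over an open $k$-simplex $\sigma$. Its completion is the sphere $\partial\sigma*S^{d+1}\cong S^n$. The completion of the active box in $L_\sigma$ is an $n$-ball, whose boundary contains the limit set $\bar\sigma$. By Newman's theorem \cite[3.13]{RS}, the closure of the complement of this ball is also a ball. Hence $L_\sigma$ is equivalent to the double of the box, by a homeomorphism which is the identity on the box.

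This double is a lens over $\sigma$, and we give $L_\sigma$ its projection. The new projection equals $y$ on the box, and it is asymptotic on $L_\sigma$ to the old one. So these projections, together with the old one over the other simplices, define a continuous map on each original lens.

Using the topological description of $U^\sharp$ in Step 3, we obtain a continuous map $\rho$ on $U^\sharp$, asymptotic to $\pi'$, which is this projection on the lenses and is $y$ on the cylinders. Let $\sigma^\circ=\{y\in\sigma:t_0(x(y))\ne0\}$. Let $J$ be the part of the lenses with $k$-dimensional base which lies over the complement of $\bigcup\sigma^\circ$. It is closed in $U^\sharp$, and $\dim\rho(J)<k$.

Over $\sigma^\circ$, the complement in the doubled box of the interior of the cap is a trivial family of half-spaces. So it is still one after the cylinder is added. In $U^\sharp\setminus J$ this family takes the place of an active cap of $U_0$, which is also a trivial family of half-spaces over $\sigma^\circ$. Consequently $(U^\sharp\setminus J,\rho)$ is equivalent to $U_0\sqcup L_{<k}$, where $L_{<k}$ consists of the lenses of $L$ with base of dimension less than $k$.

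By Proposition \ref{cut}, $U_0\sqcup L'$ is realizable, where $L'$ consists of $L_{<k}$ and of lenses over cells in $\rho(J)$. The function $\wt(L')$ vanishes on $\bigcup\sigma^\circ$ and is congruent to $\wt(L)$ mod $2^n$ elsewhere.
\end{proof}

\subsection{The contraction theorem}

\begin{theorem}\label{contraction}
Let $M$ be a compact nonsingular real algebraic set of dimension $n\ge2$, and let $f\colon M\to X\subset\R^m$ be a continuous semialgebraic surjection. Let $Y$ be a closed nowhere dense subset of $X$ with $\dim Y\le n-2$. Suppose that $f$ is injective over $X\setminus Y$, and that
\[
\chi(f^{-1}(y))\equiv0\pmod{2^n}\qquad\text{for all }y\in Y.
\]
Then $X$ is semialgebraically homeomorphic to the central locus of a compact real algebraic set.
\end{theorem}

\begin{proof}
Since $M$ is compact, $(M,f)$ is equivalent to $(M,0)$, so it is realizable. Let $J=f^{-1}(Y)$ and $U_0=(M\setminus J,f)$. The limit set of $U_0$ is $Y$, and its completion is $X$. By Proposition \ref{cut}, $U_0\sqcup L$ is realizable for some union $L$ of lenses over cells in $Y$ with $\wt(L)\equiv0\pmod{2^n}$. Apply Proposition \ref{absorb} for $k=n-2,\dots,0$. It follows that $U_0$ is equivalent to a constructible pair $(U,\pi)$.

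So $X$ is homeomorphic to the closure of the graph of $\pi$ in $S^N\times S^m$. This graph is a constructible set, of local dimension $n$ at every point. It differs from its Zariski closure $Z_0$ by a set of dimension less than $n$. Hence its closure is $\Cent Z_0$.
\end{proof}

\section{Pseudomanifolds}

\subsection{Euler characteristics of fibres}

We use the following operations on semialgebraic functions with integer values \cite{Sch}. The push-forward $f_*$ is integration along the fibres with respect to $\chi_c$. The duality operator $D$ is given on open simplices by $D\mathbf 1_\sigma=(-1)^{\dim\sigma}\mathbf 1_{\bar\sigma}$. It is local, it commutes with proper push-forward, and $D\mathbf 1=(-1)^n\mathbf 1$ on an $n$-manifold. Thus, if $g$ is a map from a closed $n$-manifold, the function $\eta=g_*\mathbf 1$ satisfies
\begin{equation}\label{dual}
D\eta=(-1)^n\eta .
\end{equation}
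By the Nash--Tognoli theorem we regard closed smooth manifolds as nonsingular algebraic sets. Their semialgebraic triangulations are PL equivalent to their smooth ones.

\begin{lemma}\label{euler}
Let $Y$ be a compact polyhedron of dimension less than $n$. Every function $\eta$ on $Y$ satisfying \eqref{dual} equals $g_*\mathbf 1$ for some map $g$ from a closed smooth $n$-manifold to $Y$.
\end{lemma}

\begin{proof}
We use induction on the dimension $k$ of the support of $\eta$. Triangulate compatibly with $\eta$. On a $k$-simplex, \eqref{dual} shows that $n-k$ is even. On a $(k-1)$-simplex $\tau$ it then gives $\sum_{\sigma>\tau}\eta(\sigma)=2\eta(\tau)$. So $\sum_{\dim\sigma=k}\eta(\sigma)\sigma$ is a cycle mod $2$.

By Thom's theorem \cite{Th}, this cycle is represented by a map of a closed smooth $k$-manifold to the $k$-skeleton. Take the product of this manifold with $\R\PP^{n-k}$, which has Euler characteristic $1$, and subtract its contribution from $\eta$. After subdividing, $\eta$ is even on the $k$-simplices.

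Now fold $S^k$ onto a closed $k$-simplex, and take the product with a closed $(n-k)$-manifold. Since $n-k$ is even and positive, the Euler characteristic of this manifold can be any integer. Subtracting such contributions reduces the dimension of the support.
\end{proof}

\begin{proposition}\label{resolution}
For every pseudomanifold $X$ of dimension $n\ge2$ there are $M$, $f$ and $Y$ which satisfy the hypotheses of Theorem \ref{contraction}.
\end{proposition}

\begin{proof}
Let $Y_0$ be the $(n-2)$-skeleton of $X$, and let $W$ be the standard regular neighbourhood of the dual $1$-skeleton. It is a union of $n$-balls and $1$-handles, so it is a smooth manifold with boundary. Stretching along the join lines of the barycentric subdivision gives a map $(W,\partial W)\to(X,Y_0)$ which takes the interior of $W$ homeomorphically onto $X\setminus Y_0$.

The pair $(X,Y_0)$ has cells only in dimensions $n-1$ and $n$, and the unoriented bordism group $\mathfrak N_1$ is zero. So $\mathfrak N_n(X,Y_0)=H_n(X,Y_0;\Z/2)$. The class of $W$ is the image of the fundamental class of $X$, which comes from $\mathfrak N_n(X)$ by Thom's theorem. Hence $\partial W\to Y_0$ bounds. Gluing a null-bordism to $W$, we get a closed smooth manifold $M_0$ and a map $f_0\colon M_0\to X$ which is bijective over $X\setminus Y_0$. By simplicial approximation we may take $f_0$ to be semialgebraic.

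Subdivide $X$ so that $f_{0*}\mathbf 1$ is constant on open simplices. Let $\sigma$ be an open simplex of $Y_0$, and let $\tau$ be an open $n$-simplex having $\sigma$ as a face. Consider subsets of $\tau$ of the form
\[
A=\{y+\delta(y)v\ :\ y\in\sigma,\ v\in\Lambda\}.
\]
Here $\delta$ is a small positive continuous function tending to $0$ at $\partial\sigma$. The set $\Lambda$ consists of vectors normal to $\sigma$ which point into $\tau$. It is one vector if $n-\dim\sigma$ is even. If $n-\dim\sigma$ is odd, it is the boundary of a triangle with a vertex at $0$, with this vertex removed.

In both cases $A$ is a manifold of even positive codimension. The projection $\rho\colon\bar A\to\bar\sigma$ is the identity on $\bar A\setminus A$, and $\rho_*\mathbf 1_A=\pm\mathbf 1_\sigma$. Since $D\mathbf 1_A-(-1)^n\mathbf 1_A$ is supported on $\bar A\setminus A$, it is unchanged by $\rho_*$. So $\rho_*\mathbf 1_A-\mathbf 1_A$ satisfies \eqref{dual}.

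Choose finitely many such sets $A_i$ so that
\[
f_{0*}\mathbf 1+\sum_i\rho_{i*}\mathbf 1_{A_i}\equiv0\pmod{2^n}\qquad\text{on }Y_0 .
\]
They can be taken disjoint, by choosing them in order of increasing $\dim\sigma$. Let $Y=Y_0\cup\bigcup A_i$. This set is closed, of dimension $n-2$. By Lemma \ref{euler} there is a map $g\colon M_1\to Y$ with $g_*\mathbf 1=\sum_i(\rho_{i*}\mathbf 1_{A_i}-\mathbf 1_{A_i})$. Let $M=M_0\sqcup M_1$ and $f=f_0\sqcup g$. Then $f_*\mathbf 1$ vanishes on each $A_i$ and is divisible by $2^n$ on $Y_0$.
\end{proof}

\subsection{The characterization of central loci}

For an algebraic set $Z$ of dimension $n$, $\Sing Z$ denotes the set of points which are not nonsingular of dimension $n$. A pseudomanifold is \emph{normal} if the link of every simplex of codimension at least $2$ is connected.

\begin{theorem}\label{main}
Let $X$ be a compact polyhedron of dimension $n$. The following are equivalent.
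\begin{enumerate}
\item[(i)] $X$ is a pseudomanifold.
\item[(ii)] $X$ is homeomorphic to $\Cent Z$, where $Z$ is a compact real algebraic set with $\dim\Sing Z\le n-2$.
\end{enumerate}
The homeomorphism can be chosen semialgebraic. If $X$ is a normal pseudomanifold, then $Z$ can be chosen to be the real locus of a normal projective variety over $\R$ of pure dimension $n$.
\end{theorem}

\begin{proof}
If (ii) holds, then $X$ contains a dense open $n$-manifold whose complement has dimension at most $n-2$. This implies (i).

Assume (i). The case $n\le1$ is trivial, so let $n\ge2$. By Proposition \ref{resolution} and Theorem \ref{contraction}, we may identify $X$ with $\Cent Z_0$, where $Z_0$ is an algebraic subset of a product of spheres and all its irreducible components have dimension $n$. Let $Z_1$ be the real locus of the normalization of the projective closure of $Z_0$, and let $\phi\colon Z_1\to Z_0$ be the natural map. Choose an algebraic set $B\subset Z_0$, of dimension at most $n-2$, which contains the images of the singular points of the normalization and the points where $X$ is not a manifold.

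We claim that $\phi$ maps $Z_1\setminus\phi^{-1}(B)$ bijectively onto $X\setminus B$. The source is nonsingular, and $\phi$ is finite and birational, so the image is $X\setminus B$. Let $q$ be a point of the source. The local degree mod $2$ of $\phi$ at $q$ is $1$, since $\phi$ is generically injective. So each neighbourhood of $q$ maps onto a neighbourhood of $\phi(q)$ in the manifold $X\setminus B$. Two points with the same image would therefore contradict generic injectivity.

By the blowing-down lemma of Akbulut and King \cite[\S II.6]{AK3}, the space $Z_1\cup_{\phi^{-1}(B)}B$ is homeomorphic to an algebraic set $Z$, which contains $B$ as an algebraic subset with complement isomorphic to $Z_1\setminus\phi^{-1}(B)$. By the claim, $Z$ is semialgebraically homeomorphic to $X\cup B$. Moreover $\Sing Z\subset B$ and $\Cent Z\cong X$. This proves (ii).

Finally, $\phi\colon\Cent Z_1\to X$ is a finite surjection, and it is a homeomorphism between the dense subsets lying over $X\setminus B$. If $X$ is normal, every point of $X$ has arbitrarily small neighbourhoods which remain connected when $B$ is removed. So it has only one preimage, and $\Cent Z_1\cong X$.
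\end{proof}

\begin{corollary}\label{cor}
Let $X$ be a pseudomanifold of dimension $n$.
\begin{enumerate}
\item[(i)] There is a compact polyhedron $X\cup T$, with $\dim T\le n-2$, which is homeomorphic to a real algebraic set.
\item[(ii)] There are a compact nonsingular real algebraic set $V$, a normal crossing hypersurface $E\subset V$, and a continuous surjection $V\to X$ which maps $V\setminus E$ homeomorphically onto the complement of a set of dimension at most $n-2$, and maps $E$ onto that set.
\item[(iii)] If $X$ is connected and normal and $n\ge1$, then $X$ is the link of a point in the central locus of a normal real variety.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), triangulate $(Z,\Cent Z)$. For (ii), resolve the singularities of $Z$. For (iii), apply the theorem to the suspension of $X$, and use the semialgebraic invariance of links \cite{CK}.
\end{proof}

Theorem \ref{main} may be compared with \cite{AK1}. There a closed smooth manifold is shown to be the link of an isolated algebraic singularity only if it bounds. By Corollary \ref{cor} (iii), no such condition survives for central loci of normal varieties. Purely topological resolutions of pseudomanifolds, like the map $f_0$ above, were studied by Kato \cite{K}. Gaifullin \cite{G} constructed explicit resolutions with multiplicity. The resolution in Corollary \ref{cor} (ii) has degree one, and it is a regular birational map onto the central locus of an algebraic set.

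\subsection{Sharpness}

\begin{remark}\label{sharp}
(a) The bound $\dim T\le n-2$ cannot be improved for $n\ge3$. Let $X$ be the product of $S^{n-3}$ with the suspension of $\R\PP^2$. Along a set of dimension $n-3$, the links of $X$ have odd Euler characteristic. By Sullivan's theorem this set must lie in the frontier of $T\setminus X$. Hence $\dim T\ge n-2$.

(b) Every central locus is a cycle mod $2$, but not every pure-dimensional cycle mod $2$ is a central locus. Glue two $3$-spheres along a $2$-disc $D_1$, and three $3$-spheres along a $2$-disc $D_2$. Let $X$ be obtained by identifying an arc of $\partial D_1$ with an arc of $\partial D_2$. Suppose that $X\cong\Cent Z$.

At a generic point of an irreducible surface $S\subset Z$, the number $s$ of sheets of $Z$ is twice the number of real points in the fibre of the normalization. So $s$ is generically constant mod $4$ on $S$, and its class mod $8$ is determined by the sign of a discriminant. Thus each of the sets $\{s\equiv4\}$ and $\{s\equiv6\}$ (mod $8$) is, generically on each such $S$, of the form $\{g>0\}$.

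Up to finitely many points, the mod $2$ boundary of $\{g>0\}$ is an algebraic curve. Indeed, it is the push-forward mod $2$ of the odd part of the divisor of $g$ on a resolution of $S$. Hence $\partial D_1$ and $\partial D_2$ are algebraic curves up to finite sets, and so is their intersection. But this intersection is an arc, which contradicts Sullivan's theorem. So congruences of the Coste--Kurdyka type do restrict the central locus once singularities of codimension one are allowed.
\end{remark}

\end{document}
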